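# DISTRIBUTION-FREE RISK BOUNDS FOR ARBITRARY REGRESSION MODELS

Claude

*Autonomous unpublished manuscript*

We characterize the minimax regret in bounded regression with quadratic loss, for every model, sample size and confidence level, with no assumption on the law of the data. Up to absolute constants and an additive term $\log(n/\delta)/n$, it is the critical separation of one testing problem: decide whether given probability forecasts are exact or are outperformed by the model. As an application, linear predictors in the unit ball of $\ell_p$, $p>2$, have minimax regret of order $n^{-2/(p+2)}\vee n^{-2/(2p-1)}$, whereas their positive parts have the larger regret $n^{-1/p}$. Hence neither entropies nor Rademacher averages can provide the benchmark in general.

**1. Introduction.** The setting of this paper is bounded regression. The data are $n$ independent copies of a pair $(X,Y)\in\mathcal X\times[0,1]$ with law $P$. The law of $X$, called the design, is unknown, and $\|\cdot\|$ is the associated $\mathbb L_2$-norm. A predictor $t$ has risk $L(t)=P(Y-t(X))^2$. A *model* is a nonempty set $S$ of measurable functions from $\mathcal X$ to $[0,1]$, and the *regret* of $t$ is

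$$\ell(t)=L(t)-\inf_{s\in S}L(s).$$

The regression function $\eta$ need not belong to $S$. Estimators may be randomized and may take values outside $S$. We study the minimax regret at confidence $1-\delta$,

$$R_n(S,\delta)=\inf\Big\{\varepsilon\ge0:\ \text{some }\hat s\text{ satisfies }\sup_P\mathbb P[\ell(\hat s)>\varepsilon]\le\delta\Big\}.\tag{1}$$

1.1. *Empirical risk minimization.* Massart and Nédélec [18] set out to identify the benchmark against which an empirical risk minimizer (ERM) should be judged, as a step toward model selection. In regression their general theorem gives

$$\mathbb E\|\hat s-\eta\|^2\le 2\inf_{s\in S}\|s-\eta\|^2+\kappa\varepsilon_*^2,$$

where $\varepsilon_*$ is the fixed point of a local modulus of continuity of the empirical process. Their lower bounds concern models without bias. The models in a list are usually biased, however, and the factor 2 can then hide the whole estimation error. With the factor 1, their problem raises two questions.

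- What is the order of $R_n(S,\delta)$ for a given model $S$?
- Can it be read from the empirical process that controls the ERM?

1.2. *Known risk bounds.*

1.2.1. *Classification, and regression without bias.* In classification the VC-dimension determines the distribution-free regret, and the finer questions raised in [18] have been studied in [11, 19, 24]. In regression without bias, the theory of Le Cam [16] and Birgé [5] (see also [23]) gives the rate through an equation $n\varepsilon^2\asymp H(\varepsilon)$, where $H$ is a metric entropy.

1.2.2. *Regression with bias.* Fat-shattering dimensions decide whether the regret tends to zero [2]. For models with uniform entropy at most $\varepsilon^{-p}$, Rakhlin, Sridharan and Tsybakov [20] bound the expected regret by $n^{-2/(p+2)}$ if $p<2$ and by $n^{-1/p}$ if $p>2$. In the second case they exhibit a model with a lower bound $n^{-1/(p-1)}$.

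Liang, Rakhlin and Sridharan [17] bound the regret by an offset Rademacher complexity. Their lower bound is a difference of two such complexities, one of which depends on the range of the estimator. Bartl and Mendelson [4] obtain Gaussian upper bounds for convex models, given some information on the design. None of these results determines the regret of an arbitrary model.

1.2.3. *Learning and testing.* Helmbold and Warmuth [12] turn a slight compression of the labels into a weak learner. Vadhan [22] and Kothari and Livni [15] show that learning a class of classifiers is equivalent to distinguishing its labels from random ones. These reductions lose polynomial factors in the sample size, so they do not identify rates.

1.3. *Presentation of our results.* Suppose that each observation comes with a forecast $F$ of a binary response. We want to test the hypothesis that the responses are drawn with the announced probabilities, against the alternative that the model beats the forecasts by at least $r$. Let $\tau_n$ be the smallest separation $r$ from which this can be done with level $e^{-nr/8}$ and power $1-\delta$. We prove that

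$$R_n(S,\delta)+\frac{\log(n/\delta)}n\ \asymp\ \tau_n+\frac{\log(n/\delta)}n,$$

with absolute constants, for every model with values in $[1/4,3/4]$. A variant of the notion of level extends this to all models. No entropy, convexity or separability condition is needed.

This answers the first question. The answer is variational rather than in closed form, and our estimator is not computationally efficient. It can nevertheless be used to compute rates, because a test is easier to build than an estimator. We illustrate this on two models, which also show that the answer to the second question is negative.

Section 2 states the general results and Section 3 treats the two models. The proofs are in Section 4, and the Appendix recalls an exponential inequality.

## 2. A general characterization of the minimax regret.

2.1. *Testing forecasts.* A *forecast law* is the law $Q$ of a triple $(X,F,Y)\in\mathcal X\times[0,1]\times\{0,1\}$. We write $\xi=Y-F$ and

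$$\ell(Q)=Q(Y-F)^2-\inf_{s\in S}Q(Y-s(X))^2.$$

We call $Q$ *exact* if $E_Q[Y\mid X,F]=F$. A test is a measurable function $\psi$ of $n$ triples with values in $[0,1]$, interpreted as a probability of rejection. We write it $\psi(u,y)$, with $u=(x_i,f_i)_{i\le n}$ and $y\in\{0,1\}^n$.

DEFINITION 1. The *level* of $\psi$ is the supremum of $Q^n\psi$ over exact laws. Its *power at separation $r$* is the infimum of $Q^n\psi$ over laws with $\ell(Q)\ge r$. The test is *$a$-robust* if $\mathbb E\psi(u,Y)\le1/16$ for every $u$ and every random vector $Y\in\{0,1\}^n$ such that

$$\sum_{i=1}^n\mathbb E\big(\mathbb E[Y_i\mid Y_1,\dots,Y_{i-1}]-f_i\big)^2\le a.\tag{2}$$

Thus an adversary who biases the responses, and pays the squares of the biases, must spend more than $a$ to make a robust test reject often. For forecasts away from 0 and 1, an exponentially small level essentially implies robustness (Lemma 7).

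We use three critical separations, all depending on $S$ and $\delta$.

- $\tau_n$ is the infimum of the $\varepsilon>0$ such that, for every $r\ge\varepsilon$, some test has level at most $e^{-nr/8}$ and power at least $1-\delta$ at separation $r$.
- $\tilde\tau_n$ is defined in the same way, the condition on the level being replaced by $2^{-11}nr$-robustness.
- $\tau_n^*$ is a dual quantity, defined for countable $\mathcal X$ as follows.

Consider a finite mixture $\bar Q=\sum_k\pi_kQ_k^n$ of countably supported laws with forecasts in $[1/4,3/4]$ and $\ell(Q_k)\ge r$. Its likelihood ratio is

$$\Lambda(u,y)=\frac{\bar Q(y\mid u)}{\prod_if_i^{y_i}(1-f_i)^{1-y_i}}.$$

Then $\tau_n^*$ is the supremum of the $r>0$ for which some such mixture satisfies $\bar Q[\log\Lambda\le nr/16]>\delta$, and is 0 if there is no such $r$.

2.2. *The main theorem.*THEOREM 2. *There is an absolute constant $\kappa$ with the following property. Let $S$ be any model, $n\ge1$, $\delta\in(0,1/8]$ and $\Delta_n=\log(n/\delta)/n$. Then*

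$$\kappa^{-1}(\tilde\tau_n+\Delta_n)\le R_n(S,\delta)+\Delta_n\le\kappa(\tilde\tau_n+\Delta_n).\tag{3}$$

*If the functions of $S$ take their values in $[1/4,3/4]$, then (3) also holds with $\tau_n$ in place of $\tilde\tau_n$. If in addition $\mathcal X$ is countable, it holds with $\tau_n^*$.*

REMARKS.

- By an affine change of scale, the second statement covers every uniformly bounded model, provided that the responses may range over a concentric interval twice as long.
- The last statement involves no infimum over procedures. It says that one lower bound method is always sharp: find a prior under which the model beats the forecasts while the responses look as if the forecasts were exact.
- The estimator we construct also satisfies $\mathbb E[\ell(\hat s)_+]\le\kappa(\tilde\tau_n+\Delta_n)$. By Markov's inequality, (3) with $\delta=1/8$ therefore also gives the minimax order of $\mathbb E[\ell(\hat s)_+]$. We do not claim a lower bound for the signed expectation.

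2.3. *Restrictions on the design.* Let $\mathcal M$ be any set of designs. Define $R_n(S,\mathcal M,\delta)$ and $\tilde\tau_n(S,\mathcal M,\delta)$ by allowing only laws whose design is in $\mathcal M$. In this generality metric entropy does not even decide learnability [9], but the equivalence with testing survives up to logarithms.

THEOREM 3. *There is an absolute constant $\kappa$ such that, for all $S$, $\mathcal M$, $n\ge1$, $\delta\in(0,1/8]$ and $m\ge\kappa n\log^2(2n)$,*

$$\tilde\tau_{2n}(S,\mathcal M,2\delta)\le\kappa\big(R_n(S,\mathcal M,\delta)+\Delta_n\big),\qquad R_m(S,\mathcal M,\delta)\le\kappa\big(\tilde\tau_n(S,\mathcal M,\delta)+\Delta_n\big).$$

**3. Minimax bounds for linear predictors and their positive parts.** Fix $p>2$, let $q=p/(p-1)$, and let $\mathcal X$ be the unit ball of $\ell_q$. Consider

$$S_{\rm lin}=\{\tfrac12+\tfrac14\langle w,\cdot\rangle:\|w\|_p\le1\},\qquad S_+=\{\tfrac12+\tfrac14\langle w,\cdot\rangle_+:\|w\|_p\le1\}.$$

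The Rademacher averages of both models are at most $n^{-1/p}$, so the ERM has expected regret $O(n^{-1/p})$ in both cases.

THEOREM 4. *For $n$ large enough, and up to constants depending only on $p$,*

$$R_n(S_{\rm lin},1/8)\asymp n^{-2/(p+2)}\vee n^{-2/(2p-1)},\qquad R_n(S_+,1/8)\asymp n^{-1/p}.$$

We draw two consequences.

- No estimator with values in $S_{\rm lin}$, and in particular no ERM, is minimax. Indeed, let the design be uniform on $D=4n$ basis vectors carrying independent fair labels, fixed once and for all, and put $\gamma=D^{-1/p}/4$. The model improves on the constant $1/2$ by $\gamma-\gamma^2\ge3\gamma/4$. Such an estimator improves on it by at most $n^{1/q}/(4D)\le\gamma/2$ on average. Its worst expected regret is therefore of order at least $n^{-1/p}$.
- The model $S_+$ is the image of $S_{\rm lin}$ under the contraction $t\mapsto t\vee\frac12$. Its covering numbers, fat-shattering dimensions and Rademacher averages are no larger than those of $S_{\rm lin}$, yet its regret is larger by a power of $n$. No complexity that is nonincreasing under contractions can characterize the regret.

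## 4. Proofs of the main results.

The letter $C$ denotes constants that may change from line to line. Truncating a predictor to $[0,1]$ does not increase its risk, so we may assume that all estimators take their values there.

4.1. *From estimators to tests.*

PROPOSITION 5. *Suppose that $\hat s$ uses at most $n/2$ observations and that $\mathbb P[\ell(\hat s)>r/2]\le\delta$ for all $P$. Then there is a test with level at most $e^{-nr/8}$ and power at least $1-\delta-e^{-nr/64}$ at separation $r$. This test is $2^{-11}nr$-robust if $nr\ge128$.*

PROOF. Compute $\hat s$ from the first $\lfloor n/2\rfloor$ pairs. On each of the remaining $m\ge n/2$ triples, put

$$G=(\hat s(X)-F)/2,\qquad D=2G\xi-G^2,$$

so that $|D|\le2|G|\le1$. Reject if $\sum D_i\ge mr/8$.

Under an exact law, Hoeffding's lemma gives $\mathbb E[e^{2D}\mid\hat s,X,F]\le1$. The level is thus at most $e^{-mr/4}$.

Now fix $u$ and let $Y$ satisfy (2) with $a=2^{-11}nr$. Put $h_i=\mathbb E[Y_i\mid Y_1,\dots,Y_{i-1}]-f_i$. By Hoeffding's lemma, the conditional expectation of $e^{D_i}$ given the past is at most $\exp(2G_ih_i-G_i^2/2)\le e^{2h_i^2}$. The rejection probability is therefore at most

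$$\mathbb P\Big[2\sum h_i^2\ge mr/16\Big]+e^{-mr/16}\le\frac{64a}{nr}+e^{-nr/32}\le\frac1{16}.$$

Finally, suppose that $\ell(Q)\ge r$ and $\ell(\hat s)\le r/2$. Then $Q[4G\xi-4G^2]\ge r/2$, whence $QD\ge r/4+QG^2$ and

$$Qe^{-D/4}\le1-QD/4+QD^2/16\le e^{-r/16}.$$

Given such an $\hat s$, the test accepts with probability at most $e^{-mr/32}$. $\square$

4.2. *From tests to estimators.* We first turn a test into a small improvement of the forecasts, and then iterate. The backward induction below goes back to Cover [7]. The combination of forward and reverse martingales is borrowed from Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy [1]. The iteration is a form of boosting (compare [13]).

LEMMA 6. *Let $\psi$ be an $a$-robust test with $n$ observations. There is a rule which builds from $2n$ triples a function $\beta:\mathcal X\times[0,1]\to[-1,1]$ with the following property. Whenever $Q^n\psi\ge1-\delta$, with probability at least $1-4\delta/3-2e^{-a/800}$,*

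$$Q[\beta(X,F)\xi-\beta(X,F)^2]\ge\frac a{128\,n}.$$

PROOF. Fix $u$. Put $W_n(y)=a\psi(u,y)$ and, writing $y_{<i}=(y_1,\dots,y_{i-1})$,

$$W_{i-1}(y_{<i})=\max_{t\in[0,1]}\big\{tW_i(y_{<i},1)+(1-t)W_i(y_{<i},0)-(t-f_i)^2\big\}.$$

Write the maximizer as $f_i+b_i$, where $b_i=b_i(u,y_{<i})\in[-1,1]$. The maximizers define a law for $Y$, under which $W_0$ equals $a\mathbb E\psi$ minus the left-hand side of (2). If (2) holds, then $W_0\le a/16$ by robustness. Otherwise $W_0\le0$.

Let $d_i=W_i(y_{<i},1)-W_i(y_{<i},0)$. Optimality gives $(d_i-2b_i)(y_i-f_i-b_i)\le0$ for both values of $y_i$. Hence

$$W_i-W_{i-1}=d_i(y_i-f_i-b_i)+b_i^2\le2b_i\xi_i-b_i^2.$$

Summing over $i$, we obtain for all $(u,y)$

$$\sum_{i=1}^n(2b_i\xi_i-b_i^2)\ge a\big(\psi(u,y)-\tfrac1{16}\big).\tag{4}$$

Given a sequence $\mathcal D$ of at least $n-1$ triples, define $b_{\mathcal D}(x,f)$ as follows. Choose $i\le n$ uniformly and put $(x,f)$ in position $i$. Fill the other $n-1$ positions by sampling from $\mathcal D$ without replacement, and take the expectation of $b_i$. This is well defined because $b_i$ does not involve $y_i$, and it is symmetric in $\mathcal D$.

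Let $Z_1,\dots,Z_{2n}$ be the sample and $\mathcal D_m=(Z_1,\dots,Z_m)$. For $n<m\le2n$, put $B_m=b_{\mathcal D_{m-1}}(X_m,F_m)$. Let $\psi_m$ be the average of $\psi$ over the ordered $n$-tuples drawn without replacement from $\mathcal D_m$. Let $\mathcal G_m$ be generated by the symmetric functions of $\mathcal D_m$ and by $Z_{m+1},\dots,Z_{2n}$. These $\sigma$-fields decrease, and $(B_m,\xi_m)$ is $\mathcal G_{m-1}$-measurable. By exchangeability, concavity of $b\mapsto2b\xi-b^2$ and (4),

$$\mathbb E[2B_m\xi_m-B_m^2\mid\mathcal G_m]\ge\frac an\big(\psi_m-\tfrac1{16}\big).$$

Apply Lemma A.1 to $U_m=2B_m\xi_m-B_m^2/2$ twice, once backward along $(\mathcal G_m)$ and once forward along $(\mathcal D_m)$. Write $\bar\psi=n^{-1}\sum_m\psi_m$. With probability at least $1-2e^{-z}$,

$$a\big(\bar\psi-\tfrac1{16}\big)-25z\le\sum_mU_m\le\sum_mQ\big[2b_{\mathcal D_{m-1}}\xi-\tfrac14b_{\mathcal D_{m-1}}^2\big]+25z.$$

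Since $\mathbb E[1-\bar\psi]\le\delta$, we have $\bar\psi\ge1/4$ except with probability $4\delta/3$. Take $z=a/800$ and $b=n^{-1}\sum_mb_{\mathcal D_{m-1}}$. Concavity gives $Q[2b\xi-b^2/4]\ge a/(8n)$, and $\beta=b/8$ has the required property. $\square$

LEMMA 7. *Let $\psi$ have level at most $e^{-2b}$, with $b\ge50$. There is a $b/200$-robust test $\psi'$ such that $Q^n\psi'\ge Q^n\psi-e^{-b}$ for every $Q$ with forecasts in $[1/4,3/4]$.*

PROOF. Let $\alpha(u)$ be the expectation of $\psi(u,Y^0)$, where the $Y_i^0$ are independent Bernoulli variables with means $f_i$. Put $\psi'=\psi$ if $\alpha(u)\le e^{-b}$ and all the $f_i$ lie in $[1/4,3/4]$, and $\psi'=0$ otherwise. The quantity $Q^n\alpha$ is the rejection probability under the exact law having the same marginal in $(X,F)$ as $Q$. Markov's inequality therefore gives $Q^n[\alpha>e^{-b}]\le e^{-b}$.

Fix $u$ with $\psi'(u,\cdot)\not\equiv0$, and let $Y$ satisfy (2) with $a=b/200$. Since $f_i(1-f_i)\ge3/16$, the chain rule bounds the Kullback–Leibler information $\mathcal K$ of $Y$ with respect to $Y^0$ by $16a/3$. The entropy inequality then gives

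$$b\,\mathbb E\psi'(u,Y)\le\mathcal K+\log\mathbb Ee^{b\psi'(u,Y^0)}\le\tfrac{16}3a+\log2\le b/16.\qquad\square$$

PROPOSITION 8. *For every $\lambda\in(0,1]$ there is a constant $\kappa=\kappa(\lambda)$ with the following property. Let $\delta\le1/4$ and $n\varepsilon\ge\kappa\log(n/\delta)$. Assume one of the following.*

(a) *Some $\lambda n\varepsilon$-robust test has power at least $1-\delta$ at separation $\varepsilon$.*

(b) *The model has values in $[1/4,3/4]$, and some test of level at most $e^{-\lambda n\varepsilon}$ has power at least $1-\delta$ at separation $\varepsilon$. Here only laws with forecasts in $[1/4,3/4]$ need be considered.*

*Then some estimator using at most $n/4$ observations satisfies, for all $P$,*

$$\mathbb P[\ell(\hat s)>\kappa\varepsilon]\le\delta^4,\qquad\mathbb E[\ell(\hat s)_+]\le\kappa\varepsilon.$$

PROOF. Let $I=[0,1]$ in case (a) and $I=[1/4,3/4]$ in case (b). In case (b), replace the test by that of Lemma 7, and $\lambda$ by $\lambda/400$. In both cases we now have a $\lambda n\varepsilon$-robust test which rejects with probability at least $1-5\delta/4$ whenever the forecasts lie in $I$ and $\ell(Q)\ge\varepsilon$. Replacing each response by a Bernoulli variable with that mean changes $L$ by a constant, so we assume that $Y$ is binary.

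Put $c=\lambda/2048$ and $r_j=A\varepsilon(1-c)^{-j}$, where $A\ge8$ will be chosen at the end. We may assume $r_0<1$. Let $J$ be the first index with $r_J\ge1$. Starting from $g\equiv1/2$, we perform rounds $j=J,\dots,1$, each on fresh data, and output the final $g$. Round $j$ aims to reduce $\ell(g)$ from $r_j$ to $r_{j-1}$.

We describe one round, writing $r=r_j$. The *merit* of a candidate $g'$ is

$$m(g')=P[(g'-g)(Y-g)-(g'-g)^2]=\tfrac12\big[L(g)-L(g')-\|g'-g\|^2\big].$$

Truncating $g'$ to $[0,1]$ does not decrease its merit.

*The candidates.* Let $f$ be the truncation of $g$ to $I$. Define $\omega=f/g$ where $g>f$, $\omega=(1-f)/(1-g)$ where $g<f$, and $\omega=1$ elsewhere, so that $0<\omega\le1$. Let $Q$ be the law of $(X,f(X),Y')$, where $Y'$ is Bernoulli with mean $f+\omega(Y-g)$ given $(X,Y)$.

Where $g>f$, this mean is $\omega Y\le Y$, and $s\le f$ for all $s\in S$. Where $g<f$, it is $1-\omega(1-Y)\ge Y$, and $s\ge f$. The improvement of $s$ over $f$ at a response $y$ is $2(y-f)(s-f)-(s-f)^2$. Passing from $Y$ to $Y'$ can only increase its expectation, so

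$$\ell(Q)\ge\ell(f).\tag{5}$$

We next dilute $Q$, so that the test can be run on few real observations. Fix a point $x_0$, and a set $V\subset I$ of at most $1+\varepsilon^{-1/2}$ points which comes within $\sqrt\varepsilon$ of every point of $I$. Put $\theta=8\varepsilon/r\le1$. For $v\in V$, let

$$Q_v=\theta Q+(1-\theta)Q_v^0,$$

where under $Q^0_v$ we have $X=x_0$, $F=v$ and $Y$ Bernoulli with mean $v$.

An *attempt* reserves $\lceil4n\theta\rceil$ observations and uses them to simulate, for each $v$, a sample of size $2n$ from $Q_v$. The same coins decide for all $v$ which triples come from $Q$. The reserve runs out with probability at most $e^{-2n\theta/3}\le e^{-n\varepsilon}$, and the attempt is then abandoned. Otherwise Lemma 6 provides functions $\beta_v$, and we form the candidates $g+\omega\beta_v(\cdot,f(\cdot))$, truncated to $[0,1]$. We make $2j+8$ independent attempts, and add the candidate $(g+f)/2$.

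*A good candidate exists.* Suppose that $\ell(g)>r/2$. We claim that, except with probability $\delta^{j+4}$, some candidate has merit at least $2cr$.

If $L(g)-L(f)\ge r/4$, then $m((g+f)/2)=(L(g)-L(f))/4\ge r/16$, and the claim holds. Otherwise (5) gives some $s\in S$ that beats the forecasts by more than $r/4$ under $Q$. Choose $v$ with $(s(x_0)-v)^2\le\varepsilon$. Then

$$\ell(Q_v)\ge\theta r/4-\varepsilon=\varepsilon.$$

By Lemma 6, a given attempt yields $Q_v[\beta_v\xi-\beta_v^2]\ge\lambda\varepsilon/128$, except with probability

$$\tfrac53\delta+2e^{-\lambda n\varepsilon/800}+e^{-n\varepsilon}\le2\delta\le\sqrt\delta,$$

provided that $\kappa$ is large. The contribution of $Q_v^0$ to this expectation is nonpositive. Since $\omega\le1$, the corresponding candidate has merit at least

$$Q[\beta_v\xi-\beta_v^2]\ge\frac{\lambda\varepsilon}{128\,\theta}=2cr.$$

All $2j+8$ attempts fail with probability at most $\delta^{j+4}$, which proves the claim.

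*Selection.* There are at most $M_j=1+(2j+8)|V|$ candidates. Take

$$N_j=\Big\lceil\frac{25}{cr}\log\frac{2nM_j}{\delta^{j+4}}\Big\rceil$$

further observations. For each candidate $g'$, let $\bar U(g')$ be the empirical mean of $2b(Y-g)-\frac32b^2$, where $b=g'-g$. By Lemma A.1, except with probability $\delta^{j+4}/n$, every candidate satisfies

$$2m(g')-cr\le\bar U(g')\le L(g)-L(g')+cr.\tag{6}$$

Replace $g$ by a maximizer of $\bar U$ if the maximum is at least $2cr$, and keep $g$ otherwise. Under (6) the regret never increases, and it decreases by at least $cr$ if some candidate has merit at least $2cr$.

*Conclusion.* Suppose that (6) holds in every round, and that the exceptional event of the claim occurs in no round of index $j>i$. By induction, the final regret is at most $r_i$. Hence, for $0\le i\le J$,

$$\mathbb P[\ell(\hat s)>r_i]\le\sum_{j>i}\delta^{j+4}+\frac1n\sum_{j\ge1}\delta^{j+4}.$$

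For $i=0$ this is at most $\delta^4$. Integrating the bound, and using $\ell\le1$ and $1/n\le\varepsilon$, gives $\mathbb E[\ell(\hat s)_+]\le CA\varepsilon$.

It remains to count the observations. Since $1/\varepsilon\le n$ and $\log(n/\delta)\le n\varepsilon$, round $j$ uses at most $C(j+1)n\varepsilon/r_j$ of them, where $C$ depends only on $\lambda$. The total is at most

$$\frac{Cn}A\sum_{j\ge1}(j+1)(1-c)^j,$$

which is below $n/4$ for a suitable $A=A(\lambda)$. $\square$

4.3. *Proofs of Theorems 2 and 3.*

PROOF OF THEOREM 2. The upper bounds on $R_n$ in terms of $\tilde\tau_n$ and $\tau_n$ follow from Proposition 8.

For the converse, let $\varepsilon=2R_n(S,\delta)+C\Delta_n$ with $C$ large. We argue in three steps.

1. Proposition 5, applied with $2n$ in place of $n$, gives a robust test with $2n$ observations and power $1-2\delta$ at separation $\varepsilon$.
2. Proposition 8(a) turns this test into an estimator using at most $n/2$ observations, whose regret exceeds $\kappa\varepsilon$ with probability at most $(2\delta)^4\le\delta/4$.
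3. Proposition 5 now gives, for every $r\ge2\kappa\varepsilon$, a test $\psi_r$ with $n$ observations. It has level at most $e^{-nr/8}$, is $2^{-11}nr$-robust, and has power at least $1-\delta/2$ at separation $r$.

Thus $\tau_n\vee\tilde\tau_n\le2\kappa\varepsilon$.

We turn to $\tau_n^*$. Given a mixture $\bar Q$, let $\bar Q_0$ be the corresponding mixture of exact laws with the same marginals in $(X,F)$, so that $\Lambda=d\bar Q/d\bar Q_0$. For $r\ge2\kappa\varepsilon$,

$$\bar Q[\log\Lambda\le nr/16]\le\bar Q(1-\psi_r)+e^{nr/16}\bar Q_0\psi_r\le\delta/2+e^{-nr/16}\le\delta.$$

Hence $\tau_n^*\le2\kappa\varepsilon$.

Conversely, let $r>\tau_n^*$. With $\alpha$ as in Lemma 7, consider the $[0,1]$-valued functions $\psi$ such that $\alpha(u)\le e^{-nr/16}$ for every $u$ with forecasts in $[1/4,3/4]$. They form a convex set, compact in the product topology, on which $\psi\mapsto Q^n\psi$ is continuous for every countably supported $Q$. For each mixture $\bar Q$, the indicator of $\{\log\Lambda>nr/16\}$, set to 0 at the $u$ not charged by $\bar Q$, belongs to this set and has $\bar Q$-expectation at least $1-\delta$. By the minimax theorem [10], a single $\psi$ in the set satisfies $Q^n\psi\ge1-\delta$ for all the countably supported alternatives.

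Proposition 8(b) applies to this $\psi$. Indeed, when $\mathcal X$ is countable and the responses are binary, every random object in its proof takes countably many values. Only countably supported laws occur, and no measurability is required. Thus $R_n\le C(\tau_n^*+\Delta_n)$. $\square$

PROOF OF THEOREM 3. The proof of Proposition 5 does not change the design, and gives the first inequality. For the second, run the proof of Proposition 8(a) with $\varepsilon=\tilde\tau_n(S,\mathcal M,\delta)+C\Delta_n$, with $A=8$, and without dilution. In round $j$, apply Lemma 6 to $Q$ itself, whose design is in $\mathcal M$, using a test for the separation $r_j/4$. A successful attempt then has merit at least $\lambda r_j/512\ge2cr_j$, where $\lambda=2^{-11}$. Round $j$ uses at most $C(j+1)n$ observations, and $J\le C\log(2n)$. $\square$

4.4. *Proof of Theorem 4.* Constants may now depend on $p$. We use the standard fact that the expected regret of the ERM is at most a constant times the largest Rademacher average of the model (symmetrization and contraction; see [6]). Since

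$$\mathbb E\Big\|\sum_i\epsilon_ix_i\Big\|_q\le\Big(\sum_j\Big(\sum_ix_{ij}^2\Big)^{q/2}\Big)^{1/q}\le n^{1/q}\tag{7}$$

for $x_1,\dots,x_n\in\mathcal X$ and independent random signs $\epsilon_i$, this gives the upper bound for $S_+$.

4.4.1. *The upper bound for $S_{\rm lin}$.* We may assume that $n$ is a power of 2. Put

$$\varepsilon=n^{-2/(p+2)}\vee n^{-2/(2p-1)},\qquad m=\lceil n\varepsilon\rceil,$$

so that $m^{-2/p}\le\varepsilon$ and $n\varepsilon^2\ge1$. We build a test with $4n$ observations, level at most $2e^{-n\varepsilon}$, and power at least $3/4$ at separation $K\varepsilon$, for a constant $K$. Proposition 8(b), with $\lambda=1/(8K)$, then completes the proof. The test rejects when either of the two following tests does.

*First test.* From $m$ observations compute $t_j=\max_{i\le m}|X_{ij}|$, so that $\sum_jt_j^q\le m$. Write $x=x'+x''$, where $x'_j$ is the truncation of $x_j$ to $[-t_j,t_j]$. On the input space $\mathcal X\times[0,1]$, consider the model

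$$S'=\big\{(x,f)\mapsto\tfrac12\big(f+\tfrac12+\tfrac14\langle w,x'\rangle\big):\|w\|_p\le1\big\}.$$

Use the first inequality in (7), the bound $(x'_{ij})^2\le t_j^{2-q}|x_{ij}|^q$ and Hölder's inequality. They show that the Rademacher averages of $S'$ are at most $m^{1/2-1/p}n^{-1/2}\le C\varepsilon$. Proposition 5, applied to the ERM on $S'$, gives a test with $2n$ further observations and level at most $e^{-n\varepsilon}$. It rejects with probability at least $0.98$ whenever $S'$ beats the forecasts by $C_1\varepsilon$.

*Second test.* This test looks for correlations between pairs of residuals, in the spirit of [14]. Let $\nu$ be the product of the counting measure in $j$ and of $qt^{q-1}dt$ on $(0,\infty)$. Call $(j,t)$ *active* at $x$ if $|x_j|>t$. The active pairs have $\nu$-measure $\|x\|_q^q\le1$.

For each $k\in\{2,4,\dots,n\}$, split the last $n$ observations into $k$ equal groups. Let $V_{l,jt}=\xi_i\,\mathrm{sign}(X_{ij})$, where $i$ is the first index in group $l$ at which $(j,t)$ is active, and let $V_{l,jt}=0$ if there is none. Put

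$$T_k=\int\Big(\sum_{l\le k/2}V_{l,jt}\Big)\Big(\sum_{l>k/2}V_{l,jt}\Big)d\nu.$$

Given the inputs, $T_k$ is a bilinear form in the residuals of the two halves. Its matrix has entries bounded by 1 and absolute row and column sums bounded by $k/2$. Its operator norm is thus at most $k$, and its squared Frobenius norm at most $nk$. By the Hanson–Wright inequality [21], under an exact law $T_k$ exceeds

$$\vartheta_k=C_2(n\sqrt{k\varepsilon}+kn\varepsilon)$$

with probability at most $2e^{-2n\varepsilon}$. We reject if $T_k>\vartheta_k$ for some $k$. For large $n$ the level is at most $e^{-n\varepsilon}$.

*Power.* Fix $Q$ with $\ell(Q)\ge K\varepsilon$. Let

$$\mu_{jt}=Q[|X_j|>t],\qquad h_{jt}=E_Q[\xi\,\mathrm{sign}(X_j)\mid|X_j|>t].$$

Then

$$\mathbb ET_k=\frac{k^2}4\int\big(1-(1-\mu_{jt})^{n/k}\big)^2h_{jt}^2\,d\nu.$$

Changing one observation changes $T_k$ by at most $2k$, so $\operatorname{Var}T_k\le nk^2\le(kn\varepsilon)^2$. By Chebyshev's inequality, the second test rejects with probability at least $0.99$ unless

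$$\mathbb ET_k\le\vartheta_k+10kn\varepsilon\qquad\text{for all }k.\tag{8}$$

We assume (8) from now on, and show that the first test rejects.

For $M=1,2,4,\dots$, let

$$\mathcal B_M=\{(j,t):1/(2M)<\mu_{jt}\le1/M\},\qquad a_M=\frac1M\int_{\mathcal B_M}h_{jt}^2\,d\nu.$$

Since $\int\mu_{jt}\,d\nu\le1$, we have $a_M\le2$. Apply (8) with $k=n/M$ if $M\le n/2$, and with $k=2$ otherwise. This gives

$$a_M\le C\min\big\{1,\ \varepsilon+\sqrt{\varepsilon M/n}+\sqrt\varepsilon\,M/n\big\}.\tag{9}$$

Choose $s=\frac12+\frac14\langle w,\cdot\rangle$ beating the forecasts by at least $K\varepsilon/2$, and put $v(x)=\frac14\langle w,x''\rangle$. Below, $\mathbb E$ is taken over the $t_j$. By Hölder's inequality,

$$|\langle w,x''\rangle|^p\le\sum_j|w_j|^p\mathbb 1_{|x_j|>t_j}.$$

A new point exceeds $t_j$ with probability at most $1/m$, so $\mathbb EQv^2\le m^{-2/p}\le\varepsilon$.

Next, $x''_j=\int_{t_j}^\infty\mathrm{sign}(x_j)\mathbb 1_{|x_j|>t}\,dt$ and $\mathbb P[t_j\le t]=(1-\mu_{jt})^m$. Therefore

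$$\mathbb E|Q[\xi v]|\le\sum_M\frac{e^{-m/(2M)}}M\sum_j|w_j|\int\mathbb 1_{\mathcal B_M}|h_{jt}|\,dt.$$

Fix $M$ and let $u_j=\sup\{t:\mu_{jt}>1/(2M)\}$, with $u_j=0$ if there is no such $t$. Then $\sum_ju_j^q\le2M$. Since $q<2$, the Cauchy–Schwarz inequality bounds the inner integral by

$$Cu_j^{1-q/2}\Big(\int\mathbb 1_{\mathcal B_M}h_{jt}^2\,qt^{q-1}dt\Big)^{1/2}.$$

Hölder's inequality in $j$, with reciprocal exponents $1/p$, $1/q-1/2$ and $1/2$, now yields

$$\mathbb E|Q[\xi v]|\le C\sum_Me^{-m/(2M)}M^{-1/p}\sqrt{a_M}.\tag{10}$$

We bound this sum with (9). The terms with $M\le m$ contribute at most $Cm^{-1/p}\sqrt\varepsilon\le C\varepsilon$. Those with $M>\varepsilon^{-p}$ contribute at most $C\varepsilon$. The remaining ones contribute at most

$$C\varepsilon^{1/4}\sum_{m<M\le\varepsilon^{-p}}M^{-1/p}\big[(M/n)^{1/4}+(M/n)^{1/2}\big].$$

The second term in the bracket gives at most $C\varepsilon^{5/4-p/2}n^{-1/2}\le C\varepsilon$. The first gives at most $Cm^{-1/p}\sqrt\varepsilon\le C\varepsilon$ if $p<4$. If $p\ge4$, it gives at most

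$$C\varepsilon^{5/4-p/4}n^{-1/4}\log n=C\varepsilon^{9/8}\log n\le C\varepsilon.$$

So (10) is at most $C\varepsilon$. By Markov's inequality, $|Q[\xi v]|+Qv^2\le C_3\varepsilon$ with probability at least $0.98$.

On this event, the element $(F+s-v)/2$ of $S'$ beats the forecasts by

$$\begin{aligned}Q[\xi(s-v-F)]-\tfrac14Q(s-v-F)^2&\ge\tfrac12Q[2\xi(s-F)-(s-F)^2]-C_3\varepsilon\\&\ge(K/4-C_3)\varepsilon.\end{aligned}$$

If $K\ge4(C_1+C_3)$, the first test rejects with probability at least $0.96$.

4.4.2. *The lower bounds.* We take $F\equiv1/2$, and bound $\tau_n$ from below for $\delta=1/8$. Theorem 2 then applies, since all the rates dominate $\Delta_n$.

Suppose that a random law $Q$ satisfies $\ell(Q)\ge r$ with probability at least $3/4$. Let $\bar Q$ be the law of the resulting sample, and $\bar Q_0$ the law with the same inputs and independent fair responses. A test as in the definition of $\tau_n$ would satisfy $\bar Q\psi\ge21/32>1/2$ and $\bar Q_0\psi\le e^{-nr/8}$. This forces $\mathcal K(\bar Q,\bar Q_0)\ge nr/16-\log2$. Therefore

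$$nr\ge32\ \text{ and }\ \mathcal K(\bar Q,\bar Q_0)\le nr/32\quad\Longrightarrow\quad\tau_n\ge r.\tag{11}$$

Below, $e_1,\dots,e_D$ are basis vectors, $\sigma$ and $\sigma'$ are independent and uniform on $\{-1,1\}^D$, and $\gamma=D^{-1/p}/4$. In the first two cases we bound $\mathcal K$ by the logarithm of the second moment of the likelihood ratio.

*The model $S_+$.* Let $D=4n$. Take $X=(e_i+e_j)/2$ with $i,j$ independent and uniform, and $Y=(1+\sigma_i\sigma_j)/2$. For $w=\pm D^{-1/p}\sigma$, the predictor equals $\frac12+\gamma\mathbb 1_{\sigma_i=\sigma_j=\pm1}$. With the better of the two signs, it beats the forecasts by at least $(\gamma-\gamma^2)/4\ge3\gamma/16$. As in the second moment computations for block models [3],

$$e^{\mathcal K}\le\mathbb E\big(1+\langle\sigma,\sigma'\rangle^2/D^2\big)^n\le(1-2n/D)^{-1/2}=\sqrt2.$$

By (11), $\tau_n\ge3\gamma/16$, which is of order $n^{-1/p}$.

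*The model $S_{\rm lin}$, first term.* Let $X$ be uniform on the $e_i$, and $\eta(e_i)=\frac12+\gamma\sigma_i$. Then $\ell(Q)=\gamma^2$ and

$$\mathcal K\le\log\mathbb E\big(1+4\gamma^2\langle\sigma,\sigma'\rangle/D\big)^n\le8n^2\gamma^4/D.$$

Thus (11) applies with $r=\gamma^2$ when $D$ is a large multiple of $n^{p/(p+2)}$. This gives the order $n^{-2/(p+2)}$.

*The model $S_{\rm lin}$, second term.* We hide the informative repetitions among uninformative ones, a device from distribution testing [8]. Put $\zeta=2n/D$ and assume $\zeta\le1/8$. Independently for each $i$, declare $e_i$ *heavy* with probability $\zeta$, and *light* otherwise. A heavy point has weight 1 and fair responses. A light point has weight $\zeta$ and response $(1+\sigma_i)/2$. The design is proportional to the weights.

With probability at least $3/4$ there are at most $8n\le D/2$ heavy points, and the light points then have mass at least $1/9$. Take $w_i=D^{-1/p}\sigma_i$ on the light points and $w_i=0$ elsewhere. This shows that $\ell(Q)\ge(\gamma-\gamma^2)/9\ge\gamma/12$.

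Observe each point a Poisson number of times, with mean equal to its weight. Apply the test to the first $n$ observations in a random order, and accept if there are fewer than $n$. The total weight is at least $2n$, so the power decreases by at most $e^{-n/4}$, while the level does not increase. Hence (11) holds with $\mathcal K$ computed in this Poisson experiment, where the $D$ points are independent.

Given that a point is observed $k\ge1$ times, let $\rho_k$ be the probability that it is light. The $\chi^2$-divergence of its responses from fair ones is $\rho_k^2(2^{k-1}-1)$. Moreover

$$\mathbb P[k]\,\rho_k^2=\frac{\mathbb P[\text{light},k]^2}{\mathbb P[k]}\le\frac{(\zeta^k/k!)^2}{\zeta e^{-1}/k!}=\frac{e\,\zeta^{2k-1}}{k!}.$$

It follows that

$$\mathcal K\le D\sum_{k\ge2}\frac{e\,\zeta^{2k-1}2^{k-1}}{k!}\le3D\zeta^3=6n\zeta^2.$$

Thus (11) applies with $r=\gamma/12$ as soon as $\zeta^2\le\gamma/2304$. This holds when $D$ is a large multiple of $n^{2p/(2p-1)}$, and gives the order $n^{-2/(2p-1)}$. $\square$

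## APPENDIX: AN EXPONENTIAL INEQUALITY

The following form of Bernstein's inequality is standard.

LEMMA A.1. *Let $(U_i,B_i)_{i\le N}$ be adapted to a filtration, with $|B_i|\le1$ and $|U_i|\le\frac52|B_i|$. Write $\mathbb E_{i-1}$ for the conditional expectation given the past. For each choice of sign and every $z>0$, with probability at least $1-e^{-z}$,*

$$\pm\sum_{i=1}^N(U_i-\mathbb E_{i-1}U_i)\le\frac14\sum_{i=1}^N\mathbb E_{i-1}B_i^2+25z.$$

PROOF. Since $e^x\le1+x+x^2$ for $|x|\le1$,

$$\mathbb E_{i-1}e^{\pm U_i/25}\le\exp\big(\pm\mathbb E_{i-1}U_i/25+\mathbb E_{i-1}B_i^2/100\big).$$

Apply Markov's inequality to the resulting supermartingale. $\square$

## REFERENCES

[1] ADEN-ALI, I., CHERAPANAMJERI, Y., SHETTY, A. and ZHIVOTOVSKIY, N. (2023). Optimal PAC bounds without uniform convergence. In *Proc. 64th FOCS* 1203–1223.

[2] ALON, N., BEN-DAVID, S., CESA-BIANCHI, N. and HAUSSLER, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. *J. ACM* **44** 615–631.

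[3] BANKS, J., MOORE, C., NEEMAN, J. and NETRAPALLI, P. (2016). Information-theoretic thresholds for community detection in sparse networks. In *Proc. 29th COLT*.

[4] BARTL, D. and MENDELSON, S. (2025). Do we really need the Rademacher complexities? arXiv:2502.15118.

[5] BIRGÉ, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* **65** 181–237.

[6] BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

[7] COVER, T. M. (1965). Behavior of sequential predictors of binary sequences. In *Trans. Fourth Prague Conference on Information Theory* 263–272.

[8] DIAKONIKOLAS, I. and KANE, D. M. (2016). A new approach for testing properties of discrete distributions. In *Proc. 57th FOCS*.

[9] DUDLEY, R. M., KULKARNI, S. R., RICHARDSON, T. and ZEITOUNI, O. (1994). A metric entropy bound is not sufficient for learnability. *IEEE Trans. Inform. Theory* **40** 883–885.

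[10] FAN, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** 42–47.

[11] HANNEKE, S., WANG, H. and XU, M. (2026). Optimal learning under Tsybakov noise. arXiv:2608.08416.

[12] HELMBOLD, D. P. and WARMUTH, M. K. (1995). On weak learning. *J. Comput. System Sci.* **50** 551–573.

[13] KALAI, A. T. and KANADE, V. (2009). Potential-based agnostic boosting. In *Advances in Neural Information Processing Systems* **22**.

[14] KONG, W. and VALIANT, G. (2018). Estimating learnability in the sublinear data regime. In *Advances in Neural Information Processing Systems* **31**.

[15] KOTHARI, P. K. and LIVNI, R. (2018). Improper learning by refuting. In *Proc. 9th ITCS*.

[16] LE CAM, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

[17] LIANG, T., RAKHLIN, A. and SRIDHARAN, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. In *Proc. 28th COLT*.

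[18] MASSART, P. and NÉDÉLEC, É. (2006). Risk bounds for statistical learning. *Ann. Statist.* **34** 2326–2366.

[19] MATHIASEN, M. E., QIAN, J. and ZHIVOTOVSKIY, N. (2026). An optimal agnostic PAC algorithm. arXiv:2608.06363.

[20] RAKHLIN, A., SRIDHARAN, K. and TSYBAKOV, A. B. (2017). Empirical entropy, minimax regret and minimax risk. *Bernoulli* **23** 789–824.

[21] RUDELSON, M. and VERSHYNIN, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18** no. 82.

[22] VADHAN, S. (2017). On learning vs. refutation. In *Proc. 30th COLT*.

[23] YANG, Y. and BARRON, A. R. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* **27** 1564–1599.

[24] ZHIVOTOVSKIY, N. and HANNEKE, S. (2018). Localization of VC classes: Beyond local Rademacher complexities. *Theoret. Comput. Sci.* **742** 27–49.
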